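\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z/p\Z}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Triple Massey products via twisted differentials]
{Triple Massey products with weights via twisted differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $F$ a field with a primitive $p$-th root of unity.
Matzri proved that a defined triple Massey product in the mod $p$ Galois
cohomology of $F$ contains zero if it has weight $(n,1,m)$ and its outer
entries are symbols, or if it has weight $(1,k,1)$ and its middle entry is
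a symbol. We derive both statements from one identity between cochains with
values in $\Z[\zeta_p]/(\zeta_p-1)^3$. In weight $(1,k,1)$ the argument is
the same for all primes, allows any middle entry, and needs only the
surjectivity of the norm residue map. Weight $(n,1,m)$ then follows from a
theorem of Rost and Voevodsky on norms. The vanishing theorem in weight
$(1,1,1)$ is reproved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $F$ in which there is a root of unity of order
$p$, and write $H^n=H^n(G_F,\Zp)$. To classes $\alpha\in H^n$,
$\beta\in H^k$, $\gamma\in H^m$ with $\alpha\beta=0=\beta\gamma$ one
attaches a subset
$$\langle\alpha,\beta,\gamma\rangle\subseteq H^{n+k+m-1},$$
their triple Massey product (3MP) of weight $(n,k,m)$.

In weight $(1,1,1)$ this set always contains zero. For $p=2$ this is due to
Hopkins and Wickelgren \cite{HW} over global fields, and to Min\'a\v{c} and
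T\^an \cite{MT} in general. For all $p$ it was shown by Matzri \cite{Mat14},
Efrat and Matzri \cite{EM}, and Min\'a\v{c} and T\^an \cite{MT2}. Later
proofs were given by Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW} for odd
$p$, and by Merkurjev and Scavia \cite{MS}.

Higher weights were treated by Matzri \cite{Mat16}, whose main results are
the two statements in the abstract. In weight $(n,1,m)$ he reduces to the
$(1,1,1)$ theorem by means of norm varieties and a theorem on presentations
of symbols \cite[Theorem 5.6]{SJ}. In weight $(1,k,1)$ with $p=2$ he uses
norm varieties and presentations again, to extend a lemma of Tignol on
quaternion algebras to higher symbols. For odd $p$ he appeals to a separate
paper \cite{Mat18}, in which the middle entry is arbitrary.

Here we give a shorter proof of these results, based on a direct computation.
Sections 2 and 3 fix notation and recall formal properties of the 3MP. In
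section 4 we twist the cochain differential by a character $a$ on the left
and a character $c$ on the right, and show that a certain lifting obstruction
is a multiple of $a-c$. In section 5 we observe that the obstructions for
$(a,c)$, $(a,0)$ and $(0,c)$ combine to give a value of
$\langle a,\beta,c\rangle$. This proves:

\medskip
\noindent\textbf{Theorem \ref{1k1}.} \emph{Every defined 3MP of weight
$(1,k,1)$ over $F$ contains zero.}
\medskip

In section 6 we deduce:

\medskip
\noindent\textbf{Theorem \ref{n1m}.} \emph{Every defined 3MP of weight
$(n,1,m)$ over $F$ whose outer entries are symbols contains zero.}
\medskip

Section 7 supplies the passage to characteristic zero needed for this
deduction. We do not quote the $(1,1,1)$ theorem or \cite{Mat18}, and we do
not need presentations of symbols, Tignol's lemma and its extension, or the
ramification computations of \cite{Mat16}. Two deep results used in
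\cite{Mat16} remain. One is the norm residue theorem. The other,
Theorem \ref{Rost}, describes the degree one annihilator of a symbol by
norms, and enters only in Theorem \ref{n1m}. It can be avoided for $p=2$
(Remark \ref{two}), but we have not been able to avoid it for odd $p$.

Several ideas are borrowed. Reducing weight $(n,1,m)$ to weight $(1,1,1)$ by
factoring the outer entries is Matzri's idea \cite{Mat16}. The argument
closest to section 5 is that of \cite[Theorem 6.2.1]{LLSWW}, which also
compares Bockstein-type obstructions for three cyclic quotients, in weight
$(1,1,1)$ and for odd $p$. The lifting of cohomology classes serves as the
only arithmetic input in \cite[Proposition 2]{Pos} and in \cite{MS}. For
$p=2$, the statement of Theorem \ref{1k1} can also be extracted from the exact
sequences for biquadratic extensions in \cite{Pos}. Our contribution is the
proof: cyclotomic coefficients treat all primes at once, and the two-sided
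twist produces the Massey cocycle itself, in every degree.

\section{Notations and conventions}

\begin{itemize}
\item $F$ is a field containing a primitive $p$-th root of unity, so its
characteristic is not $p$. Its absolute Galois group is $G=G_F$.
\item The integers $n,k,m$ are positive.
\item Cochains are continuous and inhomogeneous. We put $C^j=C^j(G,\Zp)$ and
$H^j=H^j(F)=H^j(G,\Zp)$. The differential is $\delta$, and the cup product is
written as juxtaposition.
\item A class and a chosen cocycle representing it are denoted by the same
letter. Elements of $H^1$ are characters $G\to\Zp$, and $(t)\in H^1$ is the
Kummer class of $t\in F^\times$.
\item A symbol is a product of elements of $H^1$.
\end{itemize}

\section{General triple Massey products}

The material of this section is standard and applies to any profinite group;
see \cite{Kra} and \cite{Mat16}.

\begin{defn}
Let $\alpha\in H^n$, $\beta\in H^k$, $\gamma\in H^m$. A defining system is a
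pair of cochains $(u,v)$ with $\delta u=\alpha\beta$ and
$\delta v=\beta\gamma$. Its value is the class of the cocycle
$\alpha v+(-1)^{n+1}u\gamma$. The 3MP $\langle\alpha,\beta,\gamma\rangle$ is
the set of all values, and it is called defined if it is not empty.
\end{defn}

This set does not depend on the representing cocycles. As $u$ and $v$ are
unique up to cocycles, a defined 3MP is a coset of its indeterminacy
$$\alpha H^{k+m-1}+H^{n+k-1}\gamma.$$
So it contains zero exactly when one value, equivalently every value, lies in
the indeterminacy.

\begin{prop}\label{formal}
\leavevmode
\begin{enumerate}
\item Let $a,c\in H^1$, $\alpha'\in H^{n-1}$ and $\gamma'\in H^{m-1}$. If
$0\in\langle a,\beta,c\rangle$, then
$0\in\langle\alpha'a,\beta,c\gamma'\rangle$.
\item A defined 3MP contains zero if it does so after its entries are
restricted to a Sylow pro-$p$ subgroup $S$ of $G$.
\end{enumerate}
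\end{prop}

\begin{proof}
(1) If $(u,v)$ is a defining system for the first product, then
$((-1)^{n-1}\alpha'u,\,v\gamma')$ is one for the second, with value
$\alpha'(av+uc)\gamma'$.

(2) Take $w\in\langle\alpha,\beta,\gamma\rangle$. A relation
$w=\alpha h+h'\gamma$ holds in the cohomology of $S$, hence in that of some
open subgroup $G'\supseteq S$. Corestriction gives
$[G:G']\,w=\alpha\Cor(h)+\Cor(h')\gamma$, and $[G:G']$ is prime to $p$.
\end{proof}

\section{A lemma on twisted differentials}

Fix $k\geq1$, and let $\theta:G\to\Z_p^\times$ be the $k$-th power of the
cyclotomic character. By the assumption on $F$, $\theta\equiv1\pmod p$. Put
$$\zeta=\text{a primitive $p$-th root of unity in }\mathbb{C},\qquad
\pi=\zeta-1,\qquad R=\Z[\zeta]/(\pi^3).$$
For example, $R=\Z/8\Z$ when $p=2$. We have $p^3R=0$, $R/\pi R=\Zp$ and
$\zeta^i\equiv1+i\pi\pmod{\pi^2}$. The reduction modulo $\pi$ of an
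$R$-valued cochain $f$ is denoted $\bar f$. For $h\in C^j$, the $R$-valued
cochain $\pi h$ is well defined modulo $\pi^2$, while $\pi^2h$ is well
defined and determines $h$.

For $a,c\in H^1$ and a continuous map $f:G^j\to R$, set
\begin{align*}
(d_{a,c}f)(g_0,\dots,g_j)={}&\theta(g_0)\zeta^{a(g_0)}f(g_1,\dots,g_j)\\
&+\sum_{i=1}^{j}(-1)^if(g_0,\dots,g_{i-1}g_i,\dots,g_j)\\
&+(-1)^{j+1}f(g_0,\dots,g_{j-1})\,\zeta^{c(g_j)}.
\end{align*}
This operator is $R$-linear and reduces to $\delta$ modulo $\pi$. Note that
$d_{a,0}$ is the ordinary differential for the action of $G$ on $R$ through
$\theta\zeta^a$. We abbreviate $d=d_{0,0}$. The aim of this section is the
following lemma.

\begin{lem}\label{key}
Suppose that $d_{a,c}f=\pi^2\rho$, where $f:G^k\to R$ is continuous and
$\rho\in C^{k+1}$. Then $\rho$ is a cocycle, and its class lies in
$(a-c)H^k$.
\end{lem}

The one external result needed for it is the norm residue theorem, which for
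$k=1$ is Kummer theory.

\begin{thm}[Voevodsky, Rost \cite{Voe}]\label{BK}
For every field $E$ of characteristic different from $p$ and every $e\geq1$,
the norm residue map
$K^M_k(E)/p^e\to H^k(G_E,\mu_{p^e}^{\otimes k})$ is bijective.
\end{thm}

The surjectivity of these maps implies that, for every open subgroup $N$ of
$G$, the reduction maps
$H^k(N,\mu_{p^{e+1}}^{\otimes k})\to H^k(N,\mu_{p^e}^{\otimes k})$ are onto.
Let $W$ be $\Q_p/\Z_p$ with $G$ acting through $\theta$, and identify its
$p$-torsion with $\Zp$. We obtain:
\begin{enumerate}
\item[(L1)] $H^k(N,W)$ is $p$-divisible.
\item[(L2)] Every cocycle $N^k\to\Zp$ is the reduction of a $d$-cocycle
$N^k\to R$.
\end{enumerate}
For (L2), first lift the class to $\mu_{p^3}^{\otimes k}$, which is
$\Z/p^3\Z$ with $N$ acting through $\theta$. Since coboundaries lift, so does
the given cocycle. Then apply the map $\Z/p^3\Z\to R$.

The next consequence is well known, see \cite[Proposition 2]{Pos}. We include
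a proof to keep the argument self-contained.

\begin{prop}\label{res}
Let $\chi\in H^1$. If $z\in H^{k+1}$ restricts to zero on $N=\Ker(\chi)$,
then $z\in\chi H^k$.
\end{prop}

\begin{proof}
We may assume $\chi\neq0$. Let $I$ be the module of maps $\varphi:\Zp\to W$,
with $(g\varphi)(i)=\theta(g)\varphi(i+\chi(g))$. Embed $W$ in $I$ as the
constants, and put $J=I/W$. By Shapiro's lemma we have an exact sequence
$$H^k(N,W)\longrightarrow H^k(G,J)\xrightarrow{\ \partial\ }H^{k+1}(G,W)
\xrightarrow{\ \res\ }H^{k+1}(N,W).$$
By (L1), $B=\Ker(\partial)$ is $p$-divisible and $H^{k+1}$ embeds in
$H^{k+1}(G,W)$. Write $z=\partial y$.

Let $(\Delta\varphi)(i)=\varphi(i+1)-\varphi(i)$. On $J$ we have
$\sum_{j=0}^{p-1}(1+\Delta)^j=0$, so $p$ acts as an element of
$\Delta\,\Z[\Delta]$. Hence $\Delta$ is surjective on $J$ and on $B$. Since
$\Delta$ kills constants, $\Delta:J\to J$ factors through $I$, and so
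$\Delta y\in B=\Delta B$. After changing $y$ by an element of $B$ we have
$\Delta y=0$, so $y$ comes from the kernel of $\Delta$ on $J$. This kernel is
a copy of $\Zp$, represented by the maps $\varphi_w(i)=iw$ for
$w\in\Zp\subset W$. Thus $y$ is the image of some $h\in H^k$, and the formula
$g\varphi_w=\varphi_w+\chi(g)w$ gives $z=\partial y=\chi h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $T$ multiply a $j$-cochain by the function $\zeta^{c(g_1\cdots g_j)}$.
Comparing term by term gives $d_{a,c}T=Td_{a-c,0}$, and $T$ fixes
$\pi^2\rho$. Replacing $(f,a,c)$ by $(T^{-1}f,a-c,0)$, we may assume $c=0$.
Then $\pi^2\delta\rho=d_{a,0}^2f=0$, so $\rho$ is a cocycle.

Now restrict to $N=\Ker(a)$, where the hypothesis reads $df=\pi^2\rho$. As
$\bar f$ is a cocycle, (L2) gives $f=f_0+\pi f'$ with $df_0=0$. Then
$\pi\,df'=\pi^2\rho$, so $f'$ also reduces to a cocycle, and (L2) gives
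$f'=f_1+\pi f''$ with $df_1=0$. Therefore $\pi^2\rho=\pi^2df''$, that is,
$\rho$ is a coboundary on $N$. Proposition \ref{res} finishes the proof.
\end{proof}

\section{Applications of Lemma \ref{key}}

\begin{thm}\label{1k1}
Every defined 3MP of weight $(1,k,1)$ over $F$ contains zero.
\end{thm}

\begin{proof}
Let $(u,v)$ be a defining system for $\langle a,\beta,c\rangle$, so that
$\delta u=a\beta$ and $\delta v=\beta c$. Choose $R$-valued cochains $X,U,V$
lifting $\beta$, $-u$, $(-1)^kv$ respectively. By (L2) we may take $dX=0$.

Put $\ell=d_{a,0}-d$ and $r=d_{0,c}-d$. The definition shows that
$d_{a,c}=d+\ell+r$, and that for every $k$-cochain $f$
$$\ell f\equiv\pi\,a\bar f,\qquad rf\equiv(-1)^{k+1}\pi\,\bar fc
\pmod{\pi^2}.$$
Hence, modulo $\pi^2$,
\begin{align*}
d_{a,0}(X+\pi U)&\equiv\pi(a\beta-\delta u)=0,\\
d_{0,c}(X+\pi V)&\equiv(-1)^k\pi(\delta v-\beta c)=0.
\end{align*}
Write these two cochains as $\pi^2\rho_1$ and $\pi^2\rho_2$. Expanding, and
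using $dX=0$, we find
\begin{align*}
d_{a,c}(X+\pi U+\pi V)
&=d_{a,0}(X+\pi U)+d_{0,c}(X+\pi V)+\pi(\ell V+rU)\\
&=\pi^2\bigl(\rho_1+\rho_2+(-1)^k(av+uc)\bigr).
\end{align*}
By Lemma \ref{key}, the classes of $\rho_1$, of $\rho_2$ and of the last
bracket lie in $aH^k$, $cH^k$ and $(a-c)H^k$ respectively. So the value
$av+uc$ lies in $aH^k+H^kc$, which is the indeterminacy.
\end{proof}

The results of \cite{Mat16} on basic elements of the annihilator of a symbol
$\beta$ follow at once. Such an element is a multiple of a class $(t)$, where
$t$ is a norm from a splitting field of $\beta$, and $(t)\beta=0$ by the
projection formula. So it is covered by the next statement.

\begin{cor}\label{basic}
Let $\beta\in H^k$ be any class. Suppose that each of the finitely many
classes $\alpha_i\in H^n$ and $\gamma_j\in H^m$ is a multiple of some element
of $H^1$ which annihilates $\beta$. Then
$0\in\langle\alpha_i,\beta,\gamma_j\rangle$ for all $i,j$, and
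$$\Bigl\langle\sum_i\alpha_i,\ \beta,\ \sum_j\gamma_j\Bigr\rangle\subseteq
\sum_i\alpha_iH^{k+m-1}+\sum_jH^{n+k-1}\gamma_j.$$
\end{cor}

\begin{proof}
The first claim is Theorem \ref{1k1} combined with
Proposition \ref{formal}(1). For the second, choose $u_i,v_j$ with
$\delta u_i=\alpha_i\beta$ and $\delta v_j=\beta\gamma_j$. The value of
$(\sum u_i,\sum v_j)$ is the sum of the values of the systems $(u_i,v_j)$. By
the first claim each of these lies in the right hand side, which also
contains the indeterminacy.
\end{proof}

\section{3MP where the outer entries are symbols}

In view of Corollary \ref{basic}, it remains to find suitable degree one
factors of the outer entries. In this section $E$ is a field of
characteristic zero such that $G_E$ is a pro-$p$ group. In particular $E$
contains the $p$-th roots of unity.

For a smooth projective variety $Y$ over $E$, the group $\bar A_0(Y,K_1)$ of
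\cite{SJ} is generated by pairs $[y,\lambda]$, with $y$ a closed point of $Y$
and $\lambda\in E(y)^\times$. It has a norm homomorphism to $E^\times$, given
by $[y,\lambda]\mapsto N_{E(y)/E}(\lambda)$.

\begin{thm}[Rost, Voevodsky]\label{Rost}
Let $\alpha\in H^n(E)$ be a nonzero symbol, $n\geq2$. There is a smooth
projective variety $Y$ over $E$, all of whose residue fields split $\alpha$,
such that:
\begin{enumerate}
\item each element of $\bar A_0(Y,K_1)$ is a single pair $[y,\lambda]$ with
$[E(y):E]=p$;
\item the image of the norm homomorphism is
$\{t\in E^\times:\alpha\,(t)=0\}$.
\end{enumerate}
\end{thm}

Here $Y$ is a norm variety for $\alpha$. For its existence and for (1) see
\cite[Theorem 1.21]{SJ} and \cite[Theorem 0.7]{HaW}. For (2) see
\cite[Theorem A.1 and Proposition 2.9]{SJ}. We only need the following weak
form of the factorization lemma of \cite{Mat16}, in which the cofactor is not
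required to be a symbol.

\begin{lem}\label{factor}
Let $\alpha\in H^n(E)$ be a symbol and let $b\in H^1(E)$ satisfy
$\alpha b=0$. Then $\alpha$ is a multiple of some $a\in H^1(E)$ with $ab=0$.
\end{lem}

\begin{proof}
If $\alpha=0$ take $a=0$, and if $n=1$ take $a=\alpha$. Otherwise
Theorem \ref{Rost} gives a splitting field $L$ of $\alpha$ of degree $p$ and
a class $b'\in H^1(L)$ with $b=\Cor_{L/E}(b')$. As $G_E$ is a pro-$p$ group,
$G_L$ is the kernel of a character $a\in H^1(E)$. Then
$ab=\Cor_{L/E}(\res_{L/E}(a)\,b')=0$, and $\alpha\in aH^{n-1}(E)$ by
Proposition \ref{res}.
\end{proof}

\begin{thm}\label{n1m}
Every defined 3MP of weight $(n,1,m)$ over $F$ whose outer entries are
symbols contains zero.
\end{thm}

\begin{proof}
By Proposition \ref{formal}(2) we may replace $G$ by a Sylow pro-$p$
subgroup. This subgroup is isomorphic to $G_E$ for a field $E$ as above: in
characteristic zero take its fixed field, and otherwise use
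Proposition \ref{char} below. Symbols and Massey products depend only on the
profinite group, so we may work over $E$. Now apply Lemma \ref{factor} to both
outer entries, and conclude by Corollary \ref{basic}.
\end{proof}

\begin{rem}\label{two}
For $p=2$, the classical theory of Pfister forms can replace
Theorem \ref{Rost}, and it gives Lemma \ref{factor} over $F$ itself. Let
$n\geq2$, write $b=(t)$, and let $q=\langle1\rangle\perp q'$ be the Pfister
form of $\alpha$. By Theorem \ref{BK} and \cite{EL}, a symbol vanishes if and
only if its Pfister form is hyperbolic. So $q\otimes\langle1,-t\rangle$ is
hyperbolic and $q$ represents $t$, say $t=x^2-s$ with $-s$ a value of $q'$.
If $s=0$ then $b=0$, and any slot of $\alpha$ will do. Otherwise $(s)b=0$,
and $q$ becomes isotropic, hence hyperbolic, over $F(\sqrt s)$. Thus
$\alpha\in(s)H^{n-1}$ by Proposition \ref{res}.
\end{rem}

\section{The case of positive characteristic}

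Theorem \ref{Rost} is the only result above that assumes characteristic zero.
The following standard fact lets us apply it without lifting any classes or
presentations.

\begin{prop}\label{char}
If $F$ has characteristic $q>0$, where $q\neq p$, then a Sylow pro-$p$
subgroup of $G_F$ is isomorphic to the absolute Galois group of a field of
characteristic zero.
\end{prop}

\begin{proof}
Passing to the perfect closure does not change $G_F$, so assume that $F$ is
perfect. Take the fraction field of the ring of Witt vectors of $F$, and
adjoin a compatible system of roots $q^{1/p^e}$, $e\geq1$. The resulting
field $K$ is henselian of characteristic zero, with residue field $F$ and
value group $\Z[1/p]$. The kernel of the surjection $G_K\to G_F$ is the
inertia group. Its wild part is a pro-$q$ group, and its tame quotient has
order prime to $p$ because the value group is $p$-divisible (see
\cite[Chapter 5]{EP}). Hence a Sylow pro-$p$ subgroup of $G_K$ maps
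isomorphically onto one of $G_F$, and its fixed field is as required.
\end{proof}

\end{document}
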